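# The Generalised Kähler Geometry of Wess-Zumino-Witten Models beyond Invariant Complex Structures

Claude

*Autonomous unpublished manuscript*

# 1 Introduction

## 1.1 Sigma models and group manifolds

A two-dimensional $\sigma$-model has $\mathcal N=(2,2)$ supersymmetry when its target space carries a generalised Kähler structure $(g,H,J_+,J_-)$ [3, 4]. Compact Lie groups of even dimension are the basic examples with non-exact torsion. One takes $g$ bi-invariant, $J_+$ left-invariant and $J_-$ right-invariant, and obtains the Wess-Zumino-Witten (WZW) model [5].

Dimitri Terryn's thesis [1], based on [2], examined these structures on $SU(2)\times U(1)$ and $SU(2)\times SU(2)$. It showed that the numbers $n_c$ and $n_t$ of chiral and twisted-chiral directions can jump, and it located the jumps using explicit potentials. The case of $SU(3)$ and the field content of a general group were left open.

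Here we ask a broader question. Which generalised Kähler structures can a group manifold carry when nothing is assumed to be invariant under left translations, and where does their type change?

## 1.2 Earlier work

Ang, Driezen, Roček and Sevrin found potentials for $SU(3)$ [6]. Hu studied the WZW structures through Lagrangian subalgebras and computed their Lie algebroid cohomology [8]. Álvarez, Gualtieri and Jiang integrated them to symplectic double groupoids [7]. All of this concerns the bi-invariant metric.

The closest classification result is due to Garcia-Fernandez, Jordan and Streets [9]. They proved that if $J_+$ admits a Bismut-flat metric in the given torsion class, then the generalised Kähler-Ricci flow converges to a Bismut-flat structure. The condition on the class has since been removed, by Lauret for groups [10] and by Barbaro and Pediconi in general [11]. We therefore regard the case of a left-invariant $J_+$ as essentially known.

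A group has many more complex structures, however. Non-invariant ones were constructed by Loeb, Manjarín and Nicolau [12] and studied by Ishida and Kasuya [13]. Barbaro recently found such deformations that admit pluriclosed metrics but no Bismut-flat metric [14]. The results of [9, 10, 11] do not apply to these.

## 1.3 Beyond invariance

Let $K$ be a compact connected Lie group of rank $2m$, with maximal torus $T$, Weyl group $W$ and complexified Lie algebra $\mathfrak g=\mathfrak n\oplus\mathfrak h\oplus\bar{\mathfrak n}$. We call a complex structure $J$ on $K$ *toral* if its $(1,0)$ vectors are spanned by the fields

$$e^L\quad(e\in\mathfrak n),\qquad x^L-y^R\quad((x,y)\in\mathfrak p),$$

for some $m$-dimensional subspace $\mathfrak p\subset\mathfrak h\oplus\mathfrak h$. These are the structures of [12] that are invariant under $T\times T$. Every left-invariant complex structure is toral for a suitable $T$, with $y=0$ [15].

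A generalised Kähler structure is determined by the $+i$ eigenbundles $L_1,L_2$ of its two generalised complex structures. We call two structures *equivalent* if a diffeomorphism and a real $b$-transform take one of them to $(e^{iF}L_1,e^{iF}L_2)$, where $(L_1,L_2)$ is the other and $F$ is a single exact real 2-form. In Kähler geometry this amounts to moving within a Kähler class. The Hamiltonian deformations of [16, 17], which generalise a change of potential, are of this kind.

In chapter 2 we describe explicit *models* $\mathcal M(\kappa,\mathfrak p_+,\mathfrak p_-)$, where $\kappa$ is a bi-invariant metric fixing the levels and $\mathfrak p_\pm\subset\mathfrak h\oplus\mathfrak h$. Our main result is that they exhaust the possibilities.

**Theorem.** *Let $K$ be semi-simple, and let $J$ be a toral complex structure defined by $\mathfrak p$.*

*(a) Every generalised Kähler structure on $K$ with $J_+=J$ is equivalent to a model $\mathcal M(\kappa,\mathfrak p_+,\mathfrak p_-)$ with $\mathfrak p_+=(1,u)\mathfrak p$ for some $u\in W$. No symmetry or smallness is assumed for $g$, $H$ or $J_-$.*

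*(b) For fixed $\kappa$ the models form the space $O(2m,2m)/(U(m)\times U(m))$, of dimension $6m^2-2m$. Each is equivalent to only finitely many others.*

*(c) After a diffeomorphism, the type of any structure in (a) is given at every point by (2.4). In particular, both $n_c$ and $n_t$ always jump.*

For almost all models $J_+$ is not homogeneous and admits no Bismut-flat metric (section 2.2), so the theorem reaches well beyond [9, 10, 11]. The proof uses no geometric flow. In chapter 4 we work out the type changing loci of $SU(3)$, and correct the field content of $SO(5)$ and $G_2$ given in [1] and [6]. Conventions are collected in the appendix.

# 2 Deformed Wess-Zumino-Witten models

*The generalised tangent bundle of a group has a global frame in which the WZW structure is constant. We use this frame to write down a larger family of constant structures, and then compute their superfield content. In this chapter $K$ may have a centre of positive dimension.*

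## 2.1 The generalised tangent space

Give $\mathfrak d=\mathfrak k\oplus\mathfrak k$ the quadratic form $\langle\xi,\xi\rangle=\kappa(x,x)-\kappa(y,y)$, where $\xi=(x,y)$. Put

$$\pi(\xi)=x^L-y^R,\qquad \zeta_\xi=\kappa(x^L+y^R,\cdot),\qquad H_\kappa(x^L,y^L,z^L)=\kappa([x,y],z).\tag{2.1}$$

The map $\xi\mapsto\pi(\xi)+\zeta_\xi$ identifies $K\times\mathfrak d$ with $TK\oplus T^*K$, twisted by $H_\kappa$. Constant sections then bracket as in $\mathfrak d$ [18]. The Maurer-Cartan equations give

$$\iota_{\pi(\xi)}H_\kappa+d\zeta_\xi=0,\qquad \zeta_\xi(\pi(\xi))=\langle\xi,\xi\rangle.\tag{2.2}$$

Both identities are linear in $\kappa$, so they hold for any invariant symmetric form, positive or not.

## 2.2 The complex structures

Choose a positive definite subspace $\mathfrak v_+\subset\mathfrak t\oplus\mathfrak t$ of dimension $2m$, and let $\mathfrak v_-$ be its orthogonal complement. Choose orthogonal complex structures on $\mathfrak v_\pm$, with $+i$ eigenspaces $\mathfrak p_\pm$. Define

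$$L_1=K\times\big((\mathfrak n,\mathfrak n)\oplus\Lambda_1\big),\qquad L_2=K\times\big((\mathfrak n,\bar{\mathfrak n})\oplus\Lambda_2\big),\tag{2.3}$$

where $\Lambda_1=\mathfrak p_+\oplus\mathfrak p_-$ and $\Lambda_2=\mathfrak p_+\oplus\bar{\mathfrak p}_-$.

Both fibres are Lagrangian subalgebras of $\mathfrak d_{\mathbb C}$ transverse to their conjugates, so they define generalised complex structures $\mathcal J_1,\mathcal J_2$. These agree on the positive definite subspace $(\mathfrak t^\perp,0)\oplus\mathfrak v_+$ and are opposite on its orthogonal complement. They therefore form a generalised Kähler structure, which we call $\mathcal M(\kappa,\mathfrak p_+,\mathfrak p_-)$. Its $J_+$ is the toral structure defined by $\mathfrak p_+$.

The group $O(2m,2m)$ acts transitively on the choices $(\mathfrak p_+,\mathfrak p_-)$, with stabiliser $U(m)\times U(m)$. The WZW structures are those with $\mathfrak v_+=(\mathfrak t,0)$. The other models are the geometric counterpart of the familiar current-current deformations [19], and we do not claim the construction as new.

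For semi-simple $K$ and almost every model, $\exp\mathfrak v_+$ is dense in $T\times T$. A holomorphic vector field commutes with the antiholomorphic fields $\pi(\bar{\mathfrak p}_+)$, so its weights annihilate $\mathfrak v_+$. It is then $T\times T$-invariant. The orbits of $T\times T$ have varying dimension, so neither $(K,J_+)$ nor its universal cover is homogeneous. By [26] there is no Bismut-flat metric.

## 2.3 The superfield content and type changing

Let $N$ be the number of positive roots, $|w|$ the length of $w\in W$, and $\Gamma_w=\{(x,wx):x\in\mathfrak h\}$. Let $B,\bar B$ be the opposite Borel subgroups of $K_{\mathbb C}$. The group $K$ is the disjoint union of the strata

$$K_{u,w}=K\cap BwB\cap\bar BuB.$$

Such a stratum is non-empty exactly when $u\le w$ in the Bruhat order, and then has real codimension $2(N-|w|+|u|)$ [22]. We claim that on $K_{u,w}$

$$\boxed{\;n_c=N-|w|+\dim(\Lambda_1\cap\Gamma_w),\qquad n_t=|u|+\dim(\Lambda_2\cap\Gamma_u).\;}\tag{2.4}$$

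To see this, note that $n_c$ at a point $k$ is the dimension of the intersection of $L_1$ with

$$T_k^*=\ker\pi=\{(x,\mathrm{Ad}_kx)\}.$$

Write $k=q\dot wq'$ with $q,q'\in B$. The map $(\mathrm{Ad}_{q'},\mathrm{Ad}_q^{-1})$ preserves the fibre of $L_1$ and takes $T^*_k$ to $T^*_{\dot w}$. At $\dot w$ the intersection consists of $\Lambda_1\cap\Gamma_w$ and one line for each root $\alpha>0$ with $w\alpha>0$. There are $N-|w|$ such roots.

For $L_2$ we use $k\in\bar BuB$ and count the roots $\alpha>0$ with $u\alpha<0$. This proves (2.4). The argument is in the spirit of the known relation between Bruhat cells and the Poisson structures of the WZW model [20, 21].

Since $\Gamma_w$ is real and $\Lambda_j\cap\bar\Lambda_j=0$, each intersection in (2.4) has dimension at most $m$. On the open stratum, where $u=1$ and $w=w_0$ is the longest element, we find

$$n_c\le m,\qquad n_t\le m.\tag{2.5}$$

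On the other hand, $n_c\ge N$ on $T$ and $n_t\ge N$ on $\dot w_0T$. A semi-simple group has $N\ge2m$, so both numbers jump. Real and imaginary $b$-transforms fix $T^*$ pointwise and so preserve the type. Part (c) of the theorem therefore follows from part (a).

# 3 Finding the geometry

*From now on $K$ is semi-simple and $(g,H,J_+,J_-)$ is an arbitrary generalised Kähler structure with $J_+=J$ toral. We first recover the levels from $H$. Next we bring $L_1$ and $L_2$ into constant form, and finally we show that the constant data satisfy the reality condition of a model.*

## 3.1 Some cohomology

Put $\mathfrak l=(\mathfrak n,0)\oplus\mathfrak p$, so that $\pi$ identifies the Lie algebroid $\ell=K\times\mathfrak l$ with $T^{1,0}$. Since $J$ is a complex structure, $\mathfrak p\oplus\bar{\mathfrak p}$ is the complexification of a $2m$-dimensional space $\mathfrak v\subset\mathfrak t\oplus\mathfrak t$. For the same reason, the map

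$$\mathfrak v\to\mathfrak t,\qquad (x,y)\mapsto x-\mathrm{pr}_{\mathfrak t}(\mathrm{Ad}_{k^{-1}}y)\tag{3.1}$$

is bijective for every $k\in K$.

Let $M$ be a finite-dimensional module for $\mathfrak b=\mathfrak h\oplus\mathfrak n$ that is a sum of weight spaces. We let $(x,y)\in\mathfrak l$ act on sections of $K\times M$ by $\pi(x,y)+x$. The resulting complex is elliptic.

The differential and its adjoint preserve the Peter-Weyl components $V_\lambda\otimes V_\lambda^*$ and the $T\times T$ weights $(\mu,\nu)$. On each piece, the differential is that of $\mathfrak n$ plus exterior multiplication by $(\mu,\nu)|_{\mathfrak p}$. Hence

$$H^\bullet(\ell,M)=\bigoplus_\lambda\ \bigoplus_{(\mu,\nu)|_{\mathfrak v}=0}H^\bullet(\mathfrak n,M\otimes V_\lambda)_\mu\otimes(V_\lambda^*)_\nu\otimes{\textstyle\bigwedge}^\bullet\mathfrak p^*.\tag{3.2}$$

Here we used that a weight vanishing on $\mathfrak p$ also vanishes on $\bar{\mathfrak p}$.

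Kostant's theorem [23] states that the weights of $H^q(\mathfrak n,V_\lambda)$ are $w(\lambda+\rho)-\rho$ with $|w|=q$, each occurring once. Filtering $M$ shows that every weight of $H^q(\mathfrak n,M\otimes V_\lambda)$ is one of these plus a weight of $M$.

The case $M=\mathfrak b$ computes forms. The complex 1-forms that annihilate $\mathfrak n^L$ make up the bundle $K\times\mathfrak b$, and the action above is the Lie derivative. Evaluating on $\pi(\mathfrak p)$ gives an exact sequence of $\ell$-modules

$$0\to(T^{0,1})^*\to K\times\mathfrak b\to K\times\mathfrak p^*\to0,\tag{3.3}$$

where the last module is trivial. The $\ell$-cohomology of the first module is the $\partial$-cohomology $H^{\bullet,1}_\partial$.

As a first application, *a $T\times T$-invariant $(0,2)$-form $\sigma$ with $\partial\sigma=0$ vanishes.* Indeed, $\sigma$ is a class of weight zero in $H^0(\ell,\bigwedge^2\mathfrak b)$. The possible weights $\mu$ are $\lambda$ plus a sum of positive roots. So $\lambda=0$, and $\sigma$ is an $\mathfrak n$-invariant element of $\bigwedge^2\mathfrak h$. Invariance under a root vector $e_\alpha$ means $\iota_\alpha\sigma=0$, and the roots span $\mathfrak h^*$.

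## 3.2 Finding the levels

There is a unique invariant symmetric form $\kappa$ with $[H]=[H_\kappa]$. We will show that $\kappa$ is positive and that $\mathfrak p$ is an admissible choice of $\mathfrak p_+$. The quantity we compute is the usual obstruction to gauging a Wess-Zumino term [24].

For this section only, average $g$, $\omega=\omega_+$ and $H=d^c\omega$ over $T\times T$. This does not change $[H]$.

Let $Z\in\pi(\mathfrak p)$. It is a holomorphic vector field preserving $\omega$, so

$$\iota_Z\partial\omega=-\partial\iota_Z\omega,\qquad \iota_Z\bar\partial\omega=-\bar\partial\iota_Z\omega.$$

The invariant $(0,2)$-form $\bar\partial\iota_Z\omega$ is $\partial$-closed because $\partial\bar\partial\omega=0$. It vanishes by section 3.1, and so

$$\iota_ZH=i\,d\iota_Z\omega=-d(gZ).$$

Taking real parts, $\iota_XH+d(gX)=0$ for $X=\pi(\xi)$ with $\xi\in\mathfrak v$.

Write $H=H_\kappa+db$ with $b$ invariant. Comparing with (2.2) shows that $gX-\zeta_\xi-\iota_Xb$ is closed. As $b_1(K)=0$, it is the differential of an invariant function. Contracting with $X$ gives

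$$g(X,X)=\langle\xi,\xi\rangle.$$

Thus $\mathfrak v$ is positive definite. Since $g$ is hermitian, $\mathfrak p$ is isotropic.

Now take a root $\alpha$, and a non-zero $h\in\mathfrak t$ in the corresponding $\mathfrak{su}(2)$. By counting dimensions, $\mathfrak v$ contains a non-zero vector

$$\xi=(x_0+sh,\ x_0+th),\qquad \alpha(x_0)=0.$$

As $k$ runs through the corresponding subgroup, (3.1) sends $\xi$ to $(s-ct)h$, with $c$ taking every value in $[-1,1]$. This never vanishes, so $|s|>|t|$. Then

$$0<\langle\xi,\xi\rangle=(s^2-t^2)\,\kappa(h,h).$$

So $\kappa$ is positive on every simple factor. Models with this $\kappa$ and with $\mathfrak p_+=\mathfrak p$ therefore exist. We write $\mathfrak v_+=\mathfrak v$ and $\mathfrak v_-=\mathfrak v^\perp$.

## 3.3 Comparing with a model

Positivity makes most of (3.2) vanish. A non-zero weight annihilating $\mathfrak v_+$ is dual to a vector of $\mathfrak v_-$, and $\nu$ is a weight of $V_\lambda^*$. Any term of (3.2) with $(\mu,\nu)\ne0$ must therefore have

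$$\|\mu\|<\|\nu\|\le\|\lambda\|.\tag{3.4}$$

We show that instead $\|\mu\|\ge\|\lambda\|$ in the cases we need.

- For $M=\mathbb C$,
$$\|w(\lambda+\rho)-\rho\|^2=\|\lambda\|^2+2(\lambda+\rho,\rho-w^{-1}\rho)\ge\|\lambda\|^2.$$
- For $M=\mathfrak b$ and $q=0$, the new weights are $\lambda+\alpha$ with $\alpha>0$, and these have norm at least $\|\lambda\|$.
- For $M=\mathfrak b$ and $q=1$, the new weights are $s_i(\lambda+\rho)-\rho+\alpha$. The simple reflection $s_i$ takes such a weight to $\lambda+\alpha_i+s_i\alpha$. Now $\alpha_i+s_i\alpha$ is zero or a sum of positive roots, so the norm is again at least $\|\lambda\|$.

In these cases only $\lambda=\mu=\nu=0$ contributes.

For $M=\mathbb C$ we obtain $H^{q,0}_\partial=\bigwedge^q\mathfrak p^*$. It is generated by the $(1,0)$-forms $\theta^a$ that annihilate $\mathfrak n^L$ and are dual to a basis of $\pi(\mathfrak p)$. Since $[\mathfrak l,\mathfrak l]\subset(\mathfrak n,0)$, each $d\theta^a$ has type $(1,1)$.

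For $M=\mathfrak b$, we have $H^0(\mathfrak n,\mathfrak b)_0=0$. A 1-cocycle of weight zero is a diagonal derivation of $\mathfrak n$. It is fixed by its values on the simple root vectors, so it equals $\mathrm{ad}\,h$ for some $h\in\mathfrak h$. Hence

$$H^0(\ell,\mathfrak b)=H^1(\ell,\mathfrak b)=0.$$

The connecting map of (3.3) is therefore bijective on $H^0$ and injective on $H^1$. The forms $\theta^a$ lift a basis of $\mathfrak p^*$, and the connecting map sends them to $d\theta^a$. We conclude that

$$\text{the }d\theta^a\text{ are a basis of }H^{1,1}_\partial,\qquad\text{the }d\theta^a\wedge\theta^b\text{ are independent in }H^{2,1}_\partial.\tag{3.5}$$

It follows that *a 2-form $\gamma$ for which $d\gamma$ has no $(3,0)$ or $(2,1)$ part is the sum of an exact form and a $(0,2)$-form.* Indeed, the hypothesis reads

$$\partial\gamma^{2,0}=0,\qquad \bar\partial\gamma^{2,0}+\partial\gamma^{1,1}=0.$$

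After subtracting an exact form, $\gamma^{2,0}=\frac12c_{ab}\theta^a\wedge\theta^b$ with constant coefficients. Then $c_{ab}\,d\theta^a\wedge\theta^b$ is $\partial$-exact, so $c_{ab}=0$ by (3.5). Now $\gamma^{1,1}$ is $\partial$-closed, so it equals $c_a\,d\theta^a+\partial\psi$ for a $(0,1)$-form $\psi$. Subtracting $d(c_a\theta^a+\psi)$ leaves a $(0,2)$-form.

We return to the unaveraged $\omega$. Let $\omega_0$ and $H_0=d^c\omega_0$ belong to any model with our $\kappa$ and $\mathfrak p_+=\mathfrak p$. Put $\eta=\omega-\omega_0$.

Since $[H]=[H_0]$, the form $\bar\partial\eta=\frac12(d\eta-i\,d^c\eta)$ is exact. Applying the statement just proved and conjugating gives $\partial\eta=d\beta$ for a $(2,0)$-form $\beta$. Define the real forms

$$b=i(\beta-\bar\beta),\qquad F=\beta+\bar\beta-\eta.$$

Then $H+db=H_0$ and $dF=0$. As $b_2(K)=0$, the form $F$ is exact. Moreover

$$b-i\omega=iF-i\omega_0-2i\bar\beta,$$

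and $\bar\beta$ annihilates $T^{1,0}$. So $e^b$ takes $L_1\cap L_2=e^{-i\omega}T^{1,0}$ to $e^{iF}e^{-i\omega_0}T^{1,0}$.

After this real $b$-transform we may regard our structure as living in $K\times\mathfrak d$, with

$$L_1\cap L_2=e^{iF}\ell.\tag{3.6}$$

## 3.4 The constant part

By (3.6), the Dirac structures $D_j=e^{-iF}L_j$ intersect in $\ell$. We have $\ell^\perp=\ell\oplus(K\times\mathfrak w)$, where

$$\mathfrak w=(0,\mathfrak n\oplus\bar{\mathfrak n})\oplus\mathfrak v_-^{\mathbb C}.$$

Hence $D_j=\ell\oplus A_j$ with $K\times\mathfrak w=A_1\oplus A_2$. Let $P$ be the projection onto $A_1$ along $A_2$.

Bracketing with $\ell$ defines a flat $\ell$-connection on $\ell^\perp/\ell=K\times\mathfrak w$. A constant section $a\in\mathfrak l$ acts as $\pi(a)+\mathrm{ad}_a$. Since both $D_j$ are involutive, $P$ is parallel.

Parallel tensors of a given kind are antiholomorphic sections over a compact manifold. They form a finite-dimensional representation of $T\times T$. The subalgebra $(\mathfrak n,0)$ acts on them by differentiation alone. Their coefficients therefore lie in $\bigoplus_\lambda V_\lambda^{\mathfrak n}\otimes V_\lambda^*$, so their weights $(\mu,\nu)$ have $\mu=\lambda$ dominant.

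Define the *degree* of such a weight to be the value of $\mu$ on the sum of the positive coroots. It is a non-negative integer, and the tensors of degree zero are constant. Write $P=\sum_{d\ge0}P_d$ accordingly, and put

$$P(z)=\sum_dz^dP_d.$$

For $|z|=1$, the tensor $P(z)$ is the image of $P$ under an element of $T\times T$. It is then a projection that defines two Dirac structures containing $\ell$. This property is expressed by differential equations that are polynomial in $z$, so it holds for all $z\in\mathbb C$. At $z=0$ we obtain two Lagrangian subalgebras

$$\mathfrak m_j=\mathfrak l\oplus\mathfrak a_j\subset\mathfrak d_{\mathbb C},\qquad \mathfrak w=\mathfrak a_1\oplus\mathfrak a_2.$$

To simplify $P$ we use the following *moves*. Let $s$ be a parallel section of $K\times\mathfrak w$. Choose a section $a$ of $\ell$ such that $\pi(s+a)$ is real. Then $s+a=e+i\zeta$, with $e$ a real section and $\zeta$ a real 1-form.

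The flow of $[s+a,\cdot]$ is the real flow of $e$ composed with some $e^{iF'}$, where $F'$ is exact and real. It is therefore allowed by our notion of equivalence. It preserves $\ell$, because $s$ is parallel. On parallel tensors it acts as $\exp(t\,\mathrm{ad}_s)$, because $\mathrm{ad}_a$ annihilates them.

We now determine $\mathfrak m_j$. It is orthogonal to $(\mathfrak n,0)$, so it lies in $(\mathfrak b,\mathfrak g)$. A non-zero semi-simple subalgebra of $\mathfrak m_j$ would lie in $(0,\mathfrak g)$. It would contain an element $h\ne0$ with real adjoint eigenvalues. Positivity of the levels gives $\kappa(h,h)\ne0$, contradicting isotropy.

So $\mathfrak m_j$ is solvable, and lies in $(\mathfrak b,\mathfrak b_j)$ for some Borel subalgebra $\mathfrak b_j$. Taking orthogonal complements, $\mathfrak m_j$ contains $(\mathfrak n,\mathfrak n_j)$. Since $\mathfrak m_1\cap\mathfrak m_2=\mathfrak l$, we have $\mathfrak n_1\cap\mathfrak n_2=0$. Thus $\mathfrak b_1$ and $\mathfrak b_2$ are opposite.

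Let $\mathfrak z\subset\mathfrak g$ be the centraliser of the second components of $\mathfrak p$. These components lie in both $\mathfrak h$ and $\mathfrak b_1\cap\mathfrak b_2$, so these are two Cartan subalgebras of $\mathfrak z$. They are conjugate under the group generated by the root vectors $e_\alpha\in\mathfrak z$.

The constant sections $(0,e_\alpha)$ with $e_\alpha\in\mathfrak z$ are parallel, so moves achieve $\mathfrak b_1\cap\mathfrak b_2=\mathfrak h$. A left translation by a Weyl group representative then achieves $\mathfrak b_1=\mathfrak b$. This replaces $\mathfrak p$ by $(1,u)\mathfrak p$ for some $u\in W$, which we again call $\mathfrak p$. We arrive at

$$\mathfrak m_1=(\mathfrak n,\mathfrak n)\oplus\mathfrak p\oplus\mathfrak q_1,\qquad \mathfrak m_2=(\mathfrak n,\bar{\mathfrak n})\oplus\mathfrak p\oplus\mathfrak q_2.\tag{3.7}$$

Here $\mathfrak q_1$ and $\mathfrak q_2$ are complementary isotropic subspaces of $\mathfrak v_-^{\mathbb C}$. Since $\mathfrak v_-$ is definite, $\mathfrak q_j\oplus\bar{\mathfrak q}_j=\mathfrak v_-^{\mathbb C}$.

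## 3.5 Getting rid of the non-constant terms

For a left-invariant $J$ every parallel tensor is constant. For special $\mathfrak p$ this fails, and we must remove the remaining terms of $P$.

Let $d>0$ be the lowest degree with $P_d\ne0$. Since $P^2=P$, the map $P_d$ sends $\mathfrak a_1$ to $\mathfrak a_2$ and $\mathfrak a_2$ to $\mathfrak a_1$. It is determined by the skew forms

$$\varepsilon_1=\langle P_d\,\cdot,\cdot\rangle\ \text{ on }\mathfrak a_1,\qquad \varepsilon_2=-\langle P_d\,\cdot,\cdot\rangle\ \text{ on }\mathfrak a_2,$$

which we extend by zero on $\mathfrak l$.

The Dirac structures defined by $P(z)$ are the graphs of $z^d\varepsilon_j+O(z^{d+1})$ over $K\times\mathfrak m_j$. Their involutivity at order $z^d$ says that $d_j\varepsilon_j=0$, where $d_j$ is the differential of the Lie algebroid $K\times\mathfrak m_j$.

Consider a component $\varepsilon$ of $\varepsilon_j$ of weight $\chi$. We have $\chi\neq0$ because $d>0$. As $\varepsilon$ is parallel, $\chi$ vanishes on $\mathfrak p$, and hence on $\mathfrak v_+$. It is then non-zero on $\mathfrak v_-$, and hence on $\mathfrak q_j$. Choose $a\in\mathfrak q_j$ with $\chi(a)=1$. Cartan's identity gives

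$$\varepsilon=\mathcal L_a\varepsilon=d_j(\iota_a\varepsilon).$$

The 1-cochain $\iota_a\varepsilon$ vanishes on $\mathfrak l$, is parallel, and has degree $d$. Summing over weights, we find parallel sections $s_1$ of $K\times\mathfrak a_2$ and $s_2$ of $K\times\mathfrak a_1$, both of degree $d$, with

$$\varepsilon_j=d_j\langle s_j,\cdot\rangle.$$

For any section $s$, and sections $a,a'$ of $K\times\mathfrak m_j$, the Courant algebroid axioms give

$$\langle[s,a],a'\rangle=-\big(d_j\langle s,\cdot\rangle\big)(a,a').$$

Take $s=s_1+s_2$. The move $\exp(\mathrm{ad}_s)$ then changes $\varepsilon_j$ by $-\varepsilon_j$ for both $j$. It removes $P_d$ and leaves lower degrees unchanged, since $\mathrm{ad}_s$ raises the degree by $d$.

The degrees are bounded, so finitely many moves achieve $P=P_0$. After a diffeomorphism and a real $b$-transform we therefore have

$$L_j=e^{iF}(K\times\mathfrak m_j),\tag{3.8}$$

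with a new exact real form $F$ and with $\mathfrak m_j$ as in (3.7).

## 3.6 The reality condition

It remains to show that $\mathfrak q_2=\bar{\mathfrak q}_1$. We do this by restricting to the maximal torus.

At a point of $T$, equation (3.8) gives $\pi(L_1)\subset\mathfrak b$ in the left trivialisation. Both spaces $T^{1,0}_\pm$ thus lie in $\mathfrak b$. They have dimension $N+m$, so they meet $\mathfrak h$ in dimension at least $m$. Hence $T$ is a complex submanifold for both $J_+$ and $J_-$, and it inherits a generalised Kähler structure. By (A.1), its eigenbundles are the pull-backs of $L_1$ and $L_2$.

The form $H_\kappa$ vanishes on $T$, and (2.1) identifies the generalised tangent bundle of $T$ with $T\times(\mathfrak t\oplus\mathfrak t)$. The pull-back of $L_j$ contains $e^{iF}\Lambda_j$, where $\Lambda_j=\mathfrak p\oplus\mathfrak q_j$. By dimension the two are equal.

We now use Gualtieri's Hodge theorem [25]. On a compact generalised Kähler manifold, the Laplacian of the twisted de Rham differential commutes with the actions of $\mathcal J_1$ and $\mathcal J_2$ on forms. Acting on harmonic forms, $\mathcal J_1$ and $\mathcal J_2$ thus give two commuting operators on

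$$H^\bullet(T,\mathbb C)={\textstyle\bigwedge}^\bullet\mathfrak h^*.$$

We claim that these are the operators of the linear generalised complex structures $\Lambda_1$ and $\Lambda_2$.

Fix $j$, and let $U^{\ge p}$ be the sum of the eigenbundles of $\mathcal J_j$ on forms with eigenvalue $ip'$, $p'\ge p$. It consists of the forms annihilated by every product of $m-p+1$ elements of $e^{iF}\Lambda_j$. Multiplication by $e^{\pm iF}$, with the appropriate sign, therefore takes it to the analogous constant subspace $U_0^{\ge p}$ defined by $\Lambda_j$.

This multiplication is the identity on cohomology, because $F$ is exact. Also, a closed form on a torus is cohomologous to its average. So the classes with a representative in $U^{\ge p}$ are exactly the elements of $U_0^{\ge p}$.

Harmonic projection preserves $U^{\ge p}$, so these classes are also the harmonic forms in $U^{\ge p}$. Finally, the eigenspace for $ip$ is the intersection of $U^{\ge p}$ with the conjugate of $U^{\ge-p}$. This proves the claim.

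The spin representation of the Lie algebra $\mathfrak{so}(2m,2m)$ is faithful, so the two linear structures commute. On $\mathfrak v_-$ they are complex structures whose $+i$ eigenspaces $\mathfrak q_1,\mathfrak q_2$ intersect trivially. They must therefore be opposite, which means $\mathfrak q_2=\bar{\mathfrak q}_1$.

Thus (3.7) is the model $\mathcal M(\kappa,\mathfrak p,\mathfrak q_1)$, and part (a) is proved.

## 3.7 Counting the models

Equivalent structures have isomorphic Lie algebroids $L_1$, and isomorphic Lie algebroids $L_2$. A left translation by $\dot w_0$ brings $L_2$ into the same form as $L_1$. For part (b) it is therefore enough to show that the isomorphism class of

$$L=K\times\big((\mathfrak n,\mathfrak n)\oplus\Lambda\big)$$

determines $\Lambda$ up to finitely many choices.

For $\chi\in\Lambda^*$, the argument of section 3.1 computes the cohomology of $d_L+\chi\wedge$ as

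$$\bigoplus_\lambda\ \bigoplus_{(\mu,\nu)|_\Lambda=-\chi}H^\bullet(\mathfrak n,V_\lambda)_\mu\otimes H^\bullet(\mathfrak n,V_\lambda^*)_\nu\otimes{\textstyle\bigwedge}^\bullet\Lambda^*.$$

Restriction to $\Lambda$ identifies the real span $\mathcal W$ of the weights of $T\times T$ with $\Lambda^*$. This gives $\mathcal W$ a complex structure, which determines $\Lambda$.

Taking $\chi=0$ shows that $H^1(L)=\Lambda^*$. In general, Kostant's theorem shows that the cohomology is non-zero exactly when $-\chi$ lies in

$$\Sigma=\{(\mu,\nu):\ \mu\text{ a weight of }T,\ \ \mu+\rho\text{ regular},\ \ \nu+\rho\in-W(\mu+\rho)\}.$$

This set does not depend on $\Lambda$. An isomorphism of two such algebroids thus induces a linear automorphism $R$ of $\mathcal W$ that preserves $\Sigma$ and takes one complex structure to the other.

The Zariski closure of $\Sigma$ is the union of the affine subspaces $\nu+\rho=-w(\mu+\rho)$. The map $R$ permutes these, and so permutes the finitely many rational lines that occur as their intersections. The directions of these lines include $(\varpi,-w\varpi)$ for every fundamental weight $\varpi$ and every $w$, and these vectors span $\mathcal W$.

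Since $R$ also preserves the lattice generated by $\Sigma$, it permutes a finite spanning set of primitive vectors. There are only finitely many such $R$. This proves part (b) and completes the proof of the theorem.

# 4 Some concrete examples

*For groups of rank two the type formula depends on a single sign. We compare it with the known examples and then treat $SU(3)$.*

## 4.1 Groups of rank two

For $m=1$ the intersections in (2.4) have dimension 0 or 1. The parity of the dimension of an intersection of Lagrangian subspaces is constant in a connected family. Every model can be connected to a WZW model, by deforming $\mathfrak v_+$ to $(\mathfrak t,0)$.

Let $\varsigma=+1$ if the two complex structures of this WZW model agree on $\mathfrak t$, and $\varsigma=-1$ if they are opposite. Rotations of $\mathfrak t$ preserve a complex structure and reflections reverse it. Hence

$$n_c=N-|w|+\tfrac12\big(1+\varsigma(-1)^{|w|}\big),\qquad n_t=|u|+\tfrac12\big(1-\varsigma(-1)^{|u|}\big).\tag{4.1}$$

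On a semi-simple group of rank two, *every* generalised Kähler structure with toral $J_+$ follows one of these two patterns. Table 1 lists the generic field content.

| Group | $(n_s,n_c,n_t)$ for $\varsigma=+1$ | $(n_s,n_c,n_t)$ for $\varsigma=-1$ |
|---|---|---|
| $SU(2)\times U(1)$ (models only) | $(1,0,0)$ | $(0,1,1)$ |
| $SU(2)\times SU(2)$ | $(1,1,0)$ | $(1,0,1)$ |
| $SU(3)$ | $(2,0,0)$ | $(1,1,1)$ |
| $SO(5)$ | $(2,1,0)$ | $(2,0,1)$ |
| $G_2$ | $(3,1,0)$ | $(3,0,1)$ |

*Table 1: The superfield content on the open stratum.*

The last two entries for $\varsigma=-1$ differ from the published ones. For $SO(5)$ and $G_2$, [1] gives $(1,1,2)$ and $(2,1,2)$, while [6] gives $(1,2,1)$ and $(2,2,1)$. All four violate (2.5).

There is an independent check. For these groups $w_0=-1$, so left translation by $\dot w_0$, followed by $J_-\to-J_-$, exchanges the two WZW structures. The two columns must therefore differ by $n_c\leftrightarrow n_t$.

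## 4.2 $SU(2)\times SU(2)$

For $\varsigma=+1$, equation (4.1) gives $n_c=3$ on the maximal torus and $n_c=1$ elsewhere. It gives $n_t=2$ where either factor is anti-diagonal and $n_t=0$ elsewhere. These are the three loci found in [1], with types $(3,0)$, $(1,2)$ and $(1,2)$. The case $\varsigma=-1$ is the mirror image.

## 4.3 $SU(3)$

Write $k=(k_{ij})$ and take $B$ upper triangular. By unitarity, the corner $2\times2$ minors equal the conjugates of the opposite corner entries up to sign. Therefore:

- $|w|\le2$ exactly when $k_{13}k_{31}=0$;
- $|w|\le1$ on the two block-diagonal subgroups $U(2)$;
- $|u|\ge1$ exactly when $k_{11}k_{33}=0$;
- $|u|\ge2$ on the left translates of those two subgroups by $\dot w_0$.

Substituting in (4.1) gives Table 2.

| | Generic value | Type changing loci |
|---|---|---|
| $\varsigma=+1$, $n_c$ | 0 | 2 on $k_{13}k_{31}=0$, rising to 4 on diagonal matrices |
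| $\varsigma=+1$, $n_t$ | 0 | 2 on $k_{11}k_{33}=0$, rising to 4 on anti-diagonal matrices |
| $\varsigma=-1$, $n_c$ | 1 | 3 on the two subgroups $U(2)$ |
| $\varsigma=-1$, $n_t$ | 1 | 3 on their translates by $\dot w_0$ |

*Table 2: Type changing for $SU(3)$.*

The first row agrees with the determinant of $J_+-J_-$ computed in [1], which in matrix entries reads $2^8|k_{13}k_{31}|^4$.

It was conjectured in [1] that the loci of $SU(3)$ are related to lower-dimensional manifolds, in analogy with $S^3\times S^1\subset S^3\times S^3$. For $\varsigma=-1$ they are indeed copies of $U(2)$. For $\varsigma=+1$ they are complex hypersurfaces, of real dimension six.

# 5 Discussion and outlook

We have classified, up to equivalence, the generalised Kähler structures on a compact semi-simple group for which one complex structure is toral. Each is equivalent to a deformed WZW model, and that model is unique up to finitely many choices once the levels are fixed. Type changing cannot be avoided by any choice of metric or of second complex structure. Its loci are always unions of the strata $K_{u,w}$.

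Three questions remain open.

1. We have shown that the form $F$ is exact. We have not shown that it can be reached by a continuous path of changes of potential.
2. Formula (2.4) holds for the models on any compact group of even dimension, but the classification uses semi-simplicity. It enters through $b_1=b_2=0$ and through the grading of section 3.4.
3. We have said nothing about structures for which neither complex structure is toral. Whether such structures exist, even on $SU(3)$, is not decided here.

# Appendix: Notation and Conventions

The pairing and bracket on $T\oplus T^*$ are

$$\langle X+\zeta,Y+\zeta'\rangle=\tfrac12\big(\zeta(Y)+\zeta'(X)\big),$$

$$[X+\zeta,Y+\zeta']=[X,Y]+\mathcal L_X\zeta'-\iota_Yd\zeta+\iota_X\iota_YH.$$

The transform $e^b(X+\zeta)=X+\zeta+\iota_Xb$ takes $H$ to $H+db$. A Dirac structure is a maximal isotropic involutive subbundle.

We put $\omega_\pm=g(J_\pm\cdot,\cdot)$ and $d^c=i(\bar\partial-\partial)$, so that $H=\pm d^c_\pm\omega_\pm$. In the splitting defined by the metric [4],

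$$L_\pm=\{X\pm gX:X\in T^{1,0}_\pm\},\qquad L_1=L_+\oplus L_-,\qquad L_2=L_+\oplus\bar L_-.\tag{A.1}$$

The type is the pair

$$n_c=\dim_{\mathbb C}\ker(J_+-J_-)=\dim(L_1\cap T^*_{\mathbb C}),\qquad n_t=\dim_{\mathbb C}\ker(J_++J_-)=\dim(L_2\cap T^*_{\mathbb C}).$$

The number $n_s$ of semi-chiral multiplets satisfies $n_c+n_t+2n_s=N+m$.

For subspaces $\mathfrak a,\mathfrak a'\subset\mathfrak g$ we write $(\mathfrak a,\mathfrak a')$ for their sum inside $\mathfrak g\oplus\mathfrak g$. The fields $x^L$ and $x^R$ are left- and right-invariant. The module $V_\lambda$ is irreducible with highest weight $\lambda$, the weight $\rho$ is half the sum of the positive roots, and $\dot w\in K$ represents $w\in W$. Norms of weights are taken with respect to $\kappa$.
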